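\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Exm}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{restated}[1]{\renewcommand{\repname}{#1}\begin{repinner}}{\end{repinner}}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fS}{\mathbb{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\piU}{\pi^{\mathrm{U}}}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
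\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ct}{cot}

\title[Unipotent homotopy groups of Calabi--Yau varieties]{Unipotent homotopy groups of K3 surfaces and of Calabi--Yau varieties of large height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mondal and Reinecke computed the unipotent homotopy group schemes of a Calabi--Yau $n$-fold in characteristic $p$ up to degree $n+1$, and asked for the higher ones. For an ordinary variety these are the $p$-adic homotopy groups of the $n$-sphere. We compute all of them as soon as the Artin--Mazur height is at least $n$, and under a weaker bound for odd $p$. This includes every non-ordinary K3 surface and, for odd $p$, every non-ordinary Calabi--Yau variety of dimension at most four. Above degree $n$, each group is a finite power of the Frobenius kernel of the Witt vectors. The exponent is a count of monomials in the lambda algebra and does not depend on the height. For $p=2$ the bound on the height is optimal.

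The proof degenerates the derived ring of global functions to a trivial square-zero extension. We show that the elements of Hopf invariant one of the special fiber deform, and obtain split EHP sequences for formal spheres of large height.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $X$ be a Calabi--Yau variety of dimension $n\geq2$ over an algebraically closed field $k$ of characteristic $p>0$. The derived ring $\RG(X,\OO)$ has the cohomology of an $n$-sphere. Its spectrum is an affine stack $\bU(X)$, whose homotopy sheaves $\piU_i(X)$ are the \emph{unipotent homotopy group schemes} of Mondal--Reinecke \cite{MR}. They depend only on the Artin--Mazur formal group $E$ of $X$, hence only on $n$ and on the height $h\in\{1,2,\dots,\infty\}$ of $E$. They vanish for $i<n$, and $\piU_n(X)$ is the Cartier dual of $E$.

In the ordinary case $h=1$, one recovers the $p$-adic homotopy groups of $S^n$. For $h\geq2$, the computations in \cite{MR} stop at degree $n+1$. The introduction of that paper poses the problem of computing the higher groups, and asks for an EHP sequence. We give a complete computation for all but finitely many heights in each dimension.

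\subsection*{Main results}
Put $h_2(n)\coloneqq n$. For odd $p$, let $h_p(n)$ be the least integer $h\geq2$ such that
\[
h(2p-3)>(2p-2)\left\lfloor\tfrac{n-1}{2}\right\rfloor .
\]
Then $h_p(n)\leq n$, and $h_p(n)=2$ if $p$ is odd and $n\leq4$. Write $W[F]$ for the kernel of Frobenius on the Witt vector group scheme. The integers $r(n,i)$ below are given in Definition \ref{Def:r}. For $p=2$, the number $r(n,i)$ counts the sequences of positive integers $(i_1,\dots,i_s)$ with
\[
i_1\leq n-1,\qquad i_{j+1}\leq2i_j,\qquad i_1+\dots+i_s=i-n.
\]

\begin{restated}{Theorem \ref{Thm:Main}}
Let $X$ be a Calabi--Yau variety of dimension $n\geq2$ and height $h\geq h_p(n)$, possibly infinite. Then
\[
\piU_i(X)\cong W[F]^{\,r(n,i)}\qquad\text{for all }i>n.
\]
\end{restated}

In particular, all unipotent homotopy group schemes of all non-ordinary K3 surfaces are determined, in every characteristic. The theorem follows from product decompositions of the affine formal spheres $\bS^n_E$, recalled in \S\ref{Sec:Spheres}, which satisfy $\bU(X)\simeq\bS^n_E$. We write $\bS^n_\infty$ when $E=\widehat{\G}_a$.

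\begin{restated}{Theorem \ref{Thm:Split}}
Let $n\geq2$, and let $E$ have height $h\geq h_p(n)$. If $p=2$ or $n$ is even, then
\[
\Omega\bS^n_E\simeq\bS^{n-1}_E\times\Omega\bS^{2n-1}_\infty .
\]
If $p$ is odd and $n=2a+1$, then
\[
\Omega^2\bS^n_E\simeq\bS^{n-2}_E\times\Omega\bS^{2ap-1}_\infty\times\Omega^2\bS^{2ap+1}_\infty .
\]
\end{restated}

These are split forms of the EHP sequences of James and Toda. For the remaining non-ordinary heights we obtain the same groups in a range of degrees. Put
\begin{equation}\label{Eq:sigma}\tag{$*$}
\sigma\coloneqq
\begin{cases}
h(2p-3)&\text{if $p=2$ or $n$ is odd,}\\
\min\{h(2p-3),\ n-1+(h-1)(2p-3)\}&\text{otherwise.}
\end{cases}
\end{equation}

\begin{restated}{Theorem \ref{Thm:Range}}
Let $n\geq2$ and $2\leq h<\infty$. Then $\pi_i\bS^n_E\cong W[F]^{\,r(n,i)}$ for $n<i<n+\sigma$.
\end{restated}

For $p=2$, neither this range nor the bound $h_2(n)$ can be improved.

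\begin{restated}{Proposition \ref{Prop:Sharp}}
Let $p=2$ and $2\leq h<n$. Then $\pi_{n+h}\bS^n_E$ is not isomorphic to $W[F]^{\,r(n,n+h)}$.
\end{restated}

\subsection*{Synopsis}
Earlier work is discussed in \S\ref{Sec:History}. In \S\ref{Sec:Filtered} we collect the facts on affine stacks and filtered derived rings that we need. In \S\ref{Sec:Spheres} we construct a filtered loop group for $\bS^n_E$ and treat infinite height. The results above are proved in \S\ref{Sec:Comparison}, and \S\ref{Sec:Examples} contains examples.

\subsection*{Degeneration to infinite height}
Rescaling the coordinate degenerates $E$ to $\widehat{\G}_a$. This gives a filtration on $\RG(\bS^n_E,\OO)$ whose associated graded is the trivial square-zero extension $k\oplus k[-n]$. The homotopy groups of this special fiber are those of a free simplicial restricted Lie algebra, which are known. The difficulty is to show that none of them is lost on the generic fiber.

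In low degrees we compare both fibers with a common quotient. This alone says nothing about high degrees. However, all higher classes on the special fiber are compositions starting with one of finitely many generators, and for large $h$ these generators lie in the low range. A map to a trivial square-zero extension is a derivation, so deforming a generator is a linear problem. The deformed generators assemble into maps which are equivalences because they are so on the associated graded.

\subsection*{Remaining questions}
For $2\leq h<h_p(n)$ we do not determine the groups beyond the range of Theorem \ref{Thm:Range}, and we do not construct an EHP sequence. We also do not know whether $h_p(n)$ is optimal for odd $p$.

\subsection*{Notation \& conventions}
\begin{itemize}
\item A \emph{Calabi--Yau variety} of dimension $n$ is smooth, proper and connected, with trivial canonical bundle and $H^i(X,\OO)=0$ for $0<i<n$.
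\item A \emph{stack} is a hypercomplete fpqc sheaf of spaces on $k$-algebras, with the size conventions of \cite{MR}. Postnikov towers of stacks converge \cite{MRPost}.
\item For pointed stacks, $[Y,Z]$ is the set of pointed homotopy classes of maps. A stack is \emph{$c$-connected} if its homotopy sheaves vanish in degrees $\leq c$.
\item Simplicial sets are finite in each degree, and $S^m=\Delta^m/\partial\Delta^m$.
\end{itemize}

\section{The development of unipotent homotopy theory}\label{Sec:History}
\subsection*{Affine stacks and formal spheres}
Affine stacks were introduced by To\"en \cite{Toen}. Mondal--Reinecke \cite{MR} used them to define unipotent homotopy types of schemes. They introduced formal spheres and identified $\bU(X)$ with one when $X$ is Calabi--Yau. For $n\geq3$ and $h\geq2$, they showed that $\piU_{n+1}(X)$ is $W[F]$ if $p=2$ and is trivial otherwise. This is the case $i=n+1$ of Theorem \ref{Thm:Range}. The stable theory is developed in \cite{MMY}. We are not aware of earlier computations above degree $n+1$ for non-ordinary varieties.

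\subsection*{The lambda algebra}
Our loop group is an analogue of Milnor's construction $F[K]$. Its filtration is an analogue of the mod $p$ lower central series, used in homotopy theory by Rector \cite{Rector} following Curtis \cite{Curtis}, and described through the group ring by Quillen \cite{Quillen}. The homotopy groups of free simplicial restricted Lie algebras were computed in \cite{Six,BC,Well}. Konovalov \cite{Kon,KonG} relates simplicial restricted Lie algebras to simplicial coalgebras with trivial Verschiebung, and views the generators of the lambda algebra as elements of Hopf invariant one. Our result at infinite height (Theorem \ref{Thm:Infinite}) is essentially a translation of these computations. The main new point is the passage to finite height. The shape of the splittings comes from the work of Serre \cite{Serre}, James \cite{James} and Toda \cite{Toda}.

\section{Affine stacks and filtered derived rings}\label{Sec:Filtered}
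\subsection*{Recollection on affine stacks}
We use derived rings in the sense of Bhatt--Mathew, as presented in \cite[\S4]{Raksit}. They need not be connective. For a derived $k$-algebra $A$, let $\Spec A$ be the stack $R\mapsto\Map(A,R)$. The functor $\Spec$ takes colimits to limits, and
\[
\Map(Y,\Spec A)\simeq\Map(A,\RG(Y,\OO)).
\]
Coconnective derived rings are the same as cosimplicial rings \cite{MM}, and $\Spec$ is fully faithful on them \cite[Cor.~2.2.3]{Toen}. The stacks in its image are called \emph{affine}. One puts $\bU(Y)\coloneqq\Spec\RG(Y,\OO)$. A pointed connected stack is affine if its homotopy sheaves are unipotent affine group schemes \cite[\S2.4]{Toen}.

Let $H$ be a simplicial unipotent affine group scheme. We write $|H|$ for its realization and $BH$ for the classifying stack of $|H|$. The sheaves $\pi_iBH=\pi_{i-1}H$ are computed by the Moore complex. They are therefore unipotent affine group schemes, and $BH$ is affine.

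If $Z$ is pointed and $(s-1)$-connected with $s\geq1$, the Hurewicz theorem gives $H^s(Z,\OO)=\Hom(\pi_sZ,\G_a)$. A nontrivial unipotent group scheme has a nonzero homomorphism to $\G_a$. Hence $BH$ is $c$-connected if and only if $\widetilde H^i(BH,\OO)=0$ for $i\leq c$.

\begin{Lem}\label{Lem:Lift}
Let $S$ be a pointed stack with $\widetilde H^j(S,\OO)=0$ for $j>t$. Let $Z\to Z'$ be a map of simply connected pointed stacks. Suppose that its fiber is $c$-connected with $c\geq1$, and has finite powers of $W[F]$ as homotopy sheaves. Then $[S,Z]\to[S,Z']$ is surjective if $t\leq c$ and bijective if $t<c$.
\end{Lem}
\begin{proof}
By d\'evissage, $\widetilde H^j(S,W_r)=0$ for $j>t$, and the maps $\widetilde H^t(S,W_{r+1})\to\widetilde H^t(S,W_r)$ are surjective. The Milnor sequence gives $\widetilde H^j(S,W)=0$ for $j>t$. Since Frobenius is an epimorphism on $W$, we get $\widetilde H^j(S,W[F])=0$ for $j\geq t+2$.

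The Postnikov tower of $Z\to Z'$ is principal. The obstructions to the existence and the uniqueness of a lift lie in $\widetilde H^{s+1}(S,\pi_s)$ and $\widetilde H^s(S,\pi_s)$ respectively, where $\pi_s$ is a homotopy sheaf of the fiber and $s>c$. These groups vanish in the stated ranges.
\end{proof}

\subsection*{Filtered derived rings}
Filtrations are increasing, exhaustive and indexed by nonnegative \emph{weights}. A \emph{filtered derived ring} is a derived algebra in filtered complexes of $k$-vector spaces \cite[\S4.3]{Raksit}. Passing to the underlying ring or to the associated graded commutes with colimits and with cotangent complexes. A filtered map is an equivalence if its associated graded is.

For an augmented derived ring $A$, possibly filtered or graded, put $\ct(A)\coloneqq k\otimes_AL_{A/k}$. Augmented maps to a trivial square-zero extension are described by
\begin{equation}\label{Eq:Der}
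\Map(A,k\oplus M)\simeq\Map(\ct(A),M).
\end{equation}
We write $M\langle\ell\rangle$ for the complex $M$ placed in weight $\ell$.

\begin{Lem}\label{Lem:Extend}
Let $A\to B$ be a map of augmented filtered derived rings. Suppose that the map
\[
\pi_0\Map(\gr B,k\oplus k[-t])\to\pi_0\Map(\gr A,k\oplus k[-t])
\]
on augmented, ungraded maps is surjective for $t=q$ and injective for $t=q-1$. Then every augmented filtered map $A\to k\oplus k[-q]\langle\ell\rangle$ extends to $B$.
\end{Lem}
\begin{proof}
Let $D$ be the cofiber of $\ct(A)\to\ct(B)$, and put $M\coloneqq k[-q]\langle\ell\rangle$. By \eqref{Eq:Der}, the displayed map is dual to $H^t(\gr\ct(A))\to H^t(\gr\ct(B))$. The hypothesis thus says that $H^{q-1}(\gr D)=0$.

The obstruction to the extension lies in $\pi_0\Map(D,M[1])$. The filtered complex $D$ is the colimit of a sequence with successive cofibers $(\gr_wD)\langle w\rangle$. Filtered maps from such a cofiber to $M[1]$ are maps of complexes $\gr_wD\to F_wM[1]$, and $F_wM[1]$ is $0$ or $k[1-q]$. So $\Map(D,M[1])$ is the limit of a tower with connected layers, and is connected.
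\end{proof}

A \emph{filtered group} is an affine group scheme $H$ with a Hopf algebra filtration on $\OO(H)$ such that $F_0=k$. We put $\gr H\coloneqq\Spec\gr\OO(H)$. If $H$ is a simplicial filtered group, then the cobar construction makes $\RG(BH,\OO)$ an augmented filtered derived ring, with associated graded $\RG(B\gr H,\OO)$.

\begin{Lem}\label{Lem:Kernel}
Let $H\to H'$ be a map of filtered groups such that $\gr\OO(H')\to\gr\OO(H)$ is injective. Then $H\to H'$ is faithfully flat. If its kernel $N$ is given the quotient filtration on $\OO(N)$, then $\gr N=\ker(\gr H\to\gr H')$.
\end{Lem}
\begin{proof}
A connected graded Hopf algebra is free over any graded Hopf subalgebra \cite[Thm.~4.4]{MilnorMoore}. A homogeneous basis of $\gr\OO(H)$ over $\gr\OO(H')$ lifts to a filtered basis of $\OO(H)$ over $\OO(H')$. Both claims follow.
\end{proof}

\section{Formal spheres}\label{Sec:Spheres}
Let $E$ be a one-dimensional commutative formal group over $k$, of height $h$, and let $\Gamma$ be its Cartier dual. Following \cite{MR}, put
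\[
\bS^n_E\coloneqq\bU(\Sigma^{n-1}B\Gamma)\qquad(n\geq1).
\]
Thus $\bS^1_E=B\Gamma$, and $\Gamma=W[F]$ if $h=\infty$. We will use the following result.

\begin{Thm}[Mondal--Reinecke \cite{MR}]\label{Thm:MR}
If $X$ is a Calabi--Yau variety of dimension $n\geq2$ with Artin--Mazur formal group $E$, then $\bU(X)\simeq\bS^n_E$.
\end{Thm}

If $h$ is finite, we present $E$ by the Honda formal group law. It is defined over $\F_p$ and satisfies
\begin{equation}\label{Eq:Honda}
x+_Ey\equiv x+y\pmod{(x,y)^{p^h}},\qquad[p](t)=t^{p^h}.
\end{equation}
If $h=\infty$, we use the additive law and write $\infty$ for the subscript $E$.

\subsection*{Restricted Lie algebras}
Let $\fn$ be a restricted Lie algebra graded by positive weights, with finite-dimensional pieces. Let $G(\fn)$ be the spectrum of the graded dual of its restricted enveloping algebra $u(\fn)$. This is a unipotent group scheme. By the Poincar\'e--Birkhoff--Witt theorem, the functor $G$ preserves kernels and surjections. Hence
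\begin{equation}\label{Eq:Exact}
\pi_jG(\fn)=G(\pi_j\fn)
\end{equation}
for simplicial $\fn$.

For $j\geq1$, the Lie algebra $\pi_j\fn$ is abelian. It is a module over the twisted polynomial ring $k[\xi]$, where $\xi$ is induced by the map of simplicial sets $x\mapsto x^{[p]}$. A free $k[\xi]$-module of rank one has enveloping algebra $k[t]$ with $t$ primitive, so $G$ takes it to $W[F]$.

For a finite pointed set $K$, let $\fg(K)$ be the free restricted Lie algebra on generators $t_a$ of weight one, for $a\in K$, with $t_*=0$. Let $\Lie_{\geq\ell}(K)\subset\fg(K)$ be spanned by the Lie words of length at least $\ell$. Let $\fc_\ell(K)$ be spanned by the elements $x^{[p^s]}$ with $x\in\Lie_{\geq\ell}(K)$ and $s\geq0$. The $\fc_\ell$ are restricted ideals, with $\fc_1=\fg$ and $[\fc_\ell,\fc_{\ell'}]\subset\Lie_{\geq\ell+\ell'}$. We apply these functors degreewise to pointed simplicial sets.

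\begin{Lem}\label{Lem:Free}
For $j\geq1$, the $k[\xi]$-module $\pi_j\fc_\ell(K)$ is free on $\pi_j\Lie_{\geq\ell}(K)$.
\end{Lem}
\begin{proof}
The elements $x^{[p^s]}$, with $x$ in a Hall basis of $\Lie_{\geq\ell}$, form a basis of $\fc_\ell$. By Jacobson's formula, $x\mapsto x^{[p]}$ therefore induces a semilinear isomorphism $\fc_\ell\to\fc_\ell/\Lie_{\geq\ell}$. So the $p$-operation is a section, in pointed simplicial sets, of
\[
\fc_\ell\to\fc_\ell/\Lie_{\geq\ell}\cong\fc_\ell .
\]
It follows that $\xi$ is injective and that $\pi_j\fc_\ell=\pi_j\Lie_{\geq\ell}\oplus\xi\pi_j\fc_\ell$. Now use induction on the weight.
\end{proof}

We recall the lambda algebra. For $p=2$, its generators are $\lambda_i$ of degree $i$, for $i\geq0$. A word is \emph{admissible} if each $\lambda_i$ is followed only by a letter of index at most $2i$. For odd $p$, the generators are $\lambda_i$ of degree $2i(p-1)-1$, for $i\geq1$, and $\mu_i$ of degree $2i(p-1)$, for $i\geq0$. A word is admissible if $\lambda_i$ is followed only by a letter of index at most $pi-1$, and $\mu_i$ only by a letter of index at most $pi$. We write $\nu_I=\nu_{i_1}\cdots\nu_{i_s}$ for a word. The empty word satisfies every condition on $i_1$.

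\begin{Thm}[{\cite{Six}, \cite[Thm.~8.5]{BC}, \cite[Prop.~13.2]{Well}; see also \cite[\S6]{Kon}}]\label{Thm:Lambda}
Let $\iota\in\pi_m\fg(S^m)$ be the fundamental class. Then $\pi_*\fg(S^m)$ has the following basis.
\begin{enumerate}
\item The classes $\iota\nu_I$, of degree $m+\deg\nu_I$ and weight $p^s$. Here $\nu_I$ is admissible, with $i_1\leq m$ if $p=2$ and $2i_1\leq m$ if $p$ is odd.
\item If $p$ and $m$ are odd, also the classes $[\iota,\iota]\nu_I$, of degree $2m+\deg\nu_I$ and weight $2p^s$. Here $\nu_I$ is admissible with $i_1\leq m$.
\end{enumerate}
Up to nonzero scalars, suspension takes $\iota\nu_I$ to $\iota\nu_I$, and the map $\fg(S^j)\to\fg(S^m)$ classified by $x\in\pi_j\fg(S^m)$ takes $\iota\nu_I$ to $x\nu_I$.
\end{Thm}

\begin{Def}\label{Def:r}
For $n\geq2$, let $r(n,i)$ be the number of basis elements of $\pi_{i-1}\fg(S^{n-1})$ in Theorem \ref{Thm:Lambda} in which all letters have positive index.
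\end{Def}

A letter of index zero can only be followed by letters of index zero. So every basis element is obtained uniquely from one with positive indices by appending letters of index zero. Appending such a letter preserves the degree and multiplies the weight by $p$. By Lemma \ref{Lem:Free} and a count in each weight, we conclude for $m\geq1$:
\begin{equation}\label{Eq:Rank}
\parbox{0.85\textwidth}{the $k[\xi]$-module $\pi_j\fc_\ell(S^m)$ is free, and its rank is the number of basis elements of degree $j$ and weight at least $\ell$ with positive indices.}
\end{equation}

\subsection*{A filtered loop group}
For a finite pointed set $K$, let $A_E(K)$ be the ring of noncommutative power series in the $t_a$, with $t_*=0$, and let $I$ be its augmentation ideal. The formula
\[
\Delta(t_a)=(t_a\otimes1)+_E(1\otimes t_a)
\]
makes $A_E(K)$ a complete cocommutative Hopf algebra. Let $G_E(K)$ be the spectrum of its continuous dual. This is a unipotent group scheme, whose points are the grouplike elements. We filter its coordinate ring by the annihilators $F_w$ of $I^{w+1}$. The $t_a$ become primitive in the associated graded, so
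\[
\gr G_E(K)=G_\infty(K)=G(\fg(K)).
\]
These constructions are functorial in $K$, and $G_E(S^0)=\Gamma$.

\begin{Prop}\label{Prop:Model}
For a pointed simplicial set $K$, the natural map $K\wedge B\Gamma\to BG_E(K)$ induces an equivalence on $\RG(-,\OO)$, also after passing to associated gradeds. In particular, $BG_E(S^{n-1})\simeq\bS^n_E$.
\end{Prop}
\begin{proof}
Both sides commute with geometric realization, so we may assume that $K$ is a pointed set. The coalgebra $\OO(G_E(K))$ is the tensor coalgebra on $(I/I^2)^\vee$. Thus the reduced cohomology of $BG_E(K)$ is $(I/I^2)^\vee$, in degree one and weight one. The same holds for the wedge of copies of $B\Gamma$, and the map identifies the two. The last claim follows since $BG_E(S^{n-1})$ is affine.
\end{proof}

This makes $\RG(\bS^n_E,\OO)$ a filtered derived ring, with associated graded $\RG(\bS^n_\infty,\OO)$. The latter is $k$ in weight zero and $k[-n]$ in weight one. As there are no other weights, it is the trivial square-zero extension $k\oplus k[-n]\langle1\rangle$.

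\begin{Thm}\label{Thm:Infinite}
For $i\geq n\geq2$, we have $\pi_i\bS^n_\infty\cong W[F]^{\,r(n,i)}$.
\end{Thm}
\begin{proof}
By Proposition \ref{Prop:Model} and \eqref{Eq:Exact}, we have $\pi_i\bS^n_\infty=G(\pi_{i-1}\fg(S^{n-1}))$. Now apply \eqref{Eq:Rank} with $\ell=1$.
\end{proof}

\section{Comparison of heights}\label{Sec:Comparison}
Let $n\geq2$, and assume that $2\leq h<\infty$ unless stated otherwise. With $\sigma$ as in \eqref{Eq:sigma}, put
\[
m\coloneqq n-1,\qquad L\coloneqq p^{h-1}+1,\qquad c\coloneqq m+\sigma.
\]
Functors of $K$ are evaluated on $S^m$ when no argument is shown.

\subsection*{A common quotient}
Sending the $t_a$ to commuting variables gives a map from $G_E(K)$ to the product of copies of $\Gamma$ indexed by $K\setminus\{*\}$. Let $C_E(K)$ be its kernel. By Lemma \ref{Lem:Kernel}, the map is faithfully flat and $\gr C_E=C_\infty=G(\fc_2)$. For $K=S^m$ the quotient has homotopy only in degree $m$. Therefore
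\begin{equation}\label{Eq:Comm}
\pi_jC_E\cong\pi_jG_E\qquad(j>m).
\end{equation}
Put $Q\coloneqq G(\fc_2/\fc_L)$. This group is graded, hence filtered.

\begin{Lem}\label{Lem:Quotient}
There is a faithfully flat map of simplicial filtered groups $C_E\to Q$ whose associated graded is induced by $\fc_2\to\fc_2/\fc_L$. Its kernel $N_E$ satisfies $\gr N_E=N_\infty\coloneqq G(\fc_L)$. Moreover, $\pi_jN_E$ and $\pi_jN_\infty$ are trivial for $j<c$.
\end{Lem}
\begin{proof}
Let $\fb\subset\fg$ be spanned by $\fc_L$ and the elements $t_a^{[p^s]}$ with $s\geq h-1$. Since $\ad(t_a^{[p^s]})=\ad(t_a)^{p^s}$, these elements are central modulo $\fc_L$. So $\fb$ is a restricted ideal. The $t_a^{[p^s]}$ are linearly independent modulo $\fc_2$, so $\fb\cap\fc_2=\fc_L$.

Every monomial in $x,y$ of degree at least $p^h$ is divisible by $x^{p^{h-1}}$ or by $y^{p^{h-1}}$. By \eqref{Eq:Honda}, sending $t_a$ to $t_a$ thus defines a map of Hopf algebras from $A_E$ to the completion of $u(\fg/\fb)$. We obtain a filtered map $G_E\to G(\fg/\fb)$. It carries $C_E$ into the kernel of
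\[
G(\fg/\fb)\to G(\fg/(\fb+\fc_2)),
\]
which is $Q$. Its associated graded is as stated, and Lemma \ref{Lem:Kernel} gives faithful flatness and the description of $\gr N_E$.

Consider a basis element with positive indices and weight at least $L$. If it is $\iota\nu_I$, then $\nu_I$ has at least $h$ letters. If it is $[\iota,\iota]\nu_I$, then $\nu_I$ has at least $h-1$ letters. Each letter has degree at least $2p-3$, so in both cases the element has degree at least $c$. By \eqref{Eq:Rank}, the stack $BN_\infty$ is $c$-connected. Hence $\widetilde H^i(BN_\infty,\OO)=0$ for $i\leq c$. The same then holds for $BN_E$, whose cohomology is computed by a filtered complex with this associated graded. So $BN_E$ is $c$-connected as well.
\end{proof}

\begin{Thm}\label{Thm:Range}
Let $n\geq2$ and $2\leq h<\infty$. Then $\pi_i\bS^n_E\cong W[F]^{\,r(n,i)}$ for $n<i<n+\sigma$.
\end{Thm}
\begin{proof}
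For $m<j<c$, Lemma \ref{Lem:Quotient} and \eqref{Eq:Comm} give $\pi_jG_E\cong\pi_jQ\cong\pi_jG_\infty$. Apply Theorem \ref{Thm:Infinite}.
\end{proof}

\subsection*{Deforming the generators}
Let $\mathcal C$ be the opposite of the category of augmented filtered derived rings. It is pointed and has finite limits, and therefore has a loop functor $\Omega$. Finite limits in $\mathcal C$ commute with $\gr$ and with passage to the underlying stack. Let $\fS^n_E\in\mathcal C$ correspond to the filtered ring $\RG(\bS^n_E,\OO)$. Let $\fS^q_\infty\langle\ell\rangle$ correspond to $k\oplus k[-q]\langle\ell\rangle$.

A class $x\in\pi_j\fg$ of weight $\ell$ is represented by a homogeneous element all of whose faces vanish. This element defines a map $\fg(S^j)\to\fg(S^m)$ which multiplies weights by $\ell$. Applying $BG(-)$ gives a graded map
\[
\bar x\colon\fS^{j+1}_\infty\langle\ell\rangle\to\gr\fS^n_E .
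\]

\begin{Prop}\label{Prop:Deform}
Let $x\in\pi_j\fg$ have weight $\ell\leq p$, and suppose that $0<j-m<\sigma$. Then there is a map
\[
f_x\colon\fS^{j+1}_\infty\langle\ell\rangle\to\fS^n_E
\]
in $\mathcal C$ with $\gr f_x\simeq\bar x$.
\end{Prop}
\begin{proof}
Put $q\coloneqq j+1$, so that $q\leq c$. Since $\fg/\fc_2$ has homotopy only in degree $m$, we may choose the representative of $x$ in $\fc_2$. We get graded maps
\[
\RG(BQ,\OO)\xrightarrow{\ \alpha\ }\RG(BC_\infty,\OO)\xrightarrow{\ \beta\ }k\oplus k[-q]\langle\ell\rangle,
\]
and $\bar x$ is the restriction of $\beta$ to $\RG(BG_\infty,\OO)$.

The fiber of $BC_\infty\to BQ$ is $BN_\infty$. It is $c$-connected, and its homotopy sheaves are finite powers of $W[F]$ by \eqref{Eq:Rank}. Lemma \ref{Lem:Lift} shows that
\[
[\bS^t_\infty,BC_\infty]\to[\bS^t_\infty,BQ]
\]
is surjective for $t=q$ and bijective for $t=q-1$. This is the hypothesis of Lemma \ref{Lem:Extend} for the filtered map $\RG(BQ,\OO)\to\RG(BC_E,\OO)$. Hence $\beta\alpha$, regarded as a filtered map, extends to
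\[
\beta_E\colon\RG(BC_E,\OO)\to k\oplus k[-q]\langle\ell\rangle .
\]

The graded maps $\gr\beta_E$ and $\beta$ agree after composition with $\alpha$. The map $\alpha$ is an equivalence in weights less than $L$, because $\fc_L$ vanishes in those weights. The same then holds for $\ct(\alpha)$. Since $\ell\leq p<L$, the graded form of \eqref{Eq:Der} gives $\gr\beta_E\simeq\beta$. Let $f_x$ be the restriction of $\beta_E$ to $\RG(BG_E,\OO)$.
\end{proof}

\subsection*{Splittings}
Apply $K\mapsto\RG(BG_E(K),\OO)$ to the square expressing the suspension of $S^{n-2}$ as a quotient of its cone. By Proposition \ref{Prop:Model}, this gives a map
\[
e\colon\fS^{n-1}_E\to\Omega\fS^n_E
\]
in $\mathcal C$. Its associated graded is the corresponding map for infinite height. Under \eqref{Eq:Exact}, the latter induces the suspension of Theorem \ref{Thm:Lambda} on homotopy groups, since both are obtained from this square.

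\begin{Thm}\label{Thm:Split}
Let $n\geq2$, and let $E$ have height $h\geq h_p(n)$, possibly infinite. If $p=2$ or $n$ is even, then
\[
\Omega\bS^n_E\simeq\bS^{n-1}_E\times\Omega\bS^{2n-1}_\infty .
\]
If $p$ is odd and $n=2a+1$, then
\[
\Omega^2\bS^n_E\simeq\bS^{n-2}_E\times\Omega\bS^{2ap-1}_\infty\times\Omega^2\bS^{2ap+1}_\infty .
\]
\end{Thm}
\begin{proof}
We first construct a map $\Theta$ in $\mathcal C$ from the right side to the left side. If $h=\infty$, we take $f_x\coloneqq\bar x$ in what follows.

In the first case, let $x\coloneqq\iota\lambda_m$ if $p=2$, and $x\coloneqq[\iota,\iota]$ if $p$ is odd. This class has degree $2m$ and weight $2$. We claim that $m<\sigma$. For $p=2$, this is the assumption $h\geq n$. For odd $p$ and $n=2a$, it suffices to have $2a-1<h(2p-3)$. This is clear for $a=1$. For $a\geq2$, it follows from
\[
h(2p-3)>(2p-2)(a-1)\geq2a-1 .
\]
So Proposition \ref{Prop:Deform} applies. Using the multiplication of loops, put
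\[
\Theta\coloneqq e\cdot\Omega f_x\colon\ \fS^{n-1}_E\times\Omega\fS^{2n-1}_\infty\langle2\rangle\to\Omega\fS^n_E .
\]

In the second case, let $x\coloneqq\iota\lambda_a$ and $y\coloneqq\iota\mu_a$. These have weight $p$, and degrees $2ap-1$ and $2ap$. The assumption on $h$ says that $2ap-m<\sigma$, so $f_x$ and $f_y$ exist. Let
\[
\Theta\colon\ \fS^{n-2}_E\times\Omega\fS^{2ap-1}_\infty\langle p\rangle\times\Omega^2\fS^{2ap+1}_\infty\langle p\rangle\to\Omega^2\fS^n_E
\]
be the product of $\Omega e\circ e$, of $\Omega^2f_x\circ\Omega e$, and of $\Omega^2f_y$.

It suffices to show that $\gr\Theta$ is an equivalence. This is the map given by the same formula at infinite height. The derived rings in its source and target are coconnective: each bar construction lowers the bottom degree of reduced cohomology by one. We may therefore check the claim on the associated stacks. These are connected, so by \eqref{Eq:Exact} it suffices to check it on the homotopy groups of the Lie algebras. There, by Theorem \ref{Thm:Lambda}, the map $\gr\Theta$ is a bijection on bases up to scalars, as follows.
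\begin{itemize}
\item Let $p=2$. The first factor gives the $\iota\nu_I$ with $i_1\leq m-1$. The second gives the $\iota\lambda_m\nu_J$ with $j_1\leq2m$.
\item Let $p$ be odd and $n$ even. The first factor gives the $\iota\nu_I$ with $2i_1\leq m-1$, equivalently $2i_1\leq m$. The second gives the $[\iota,\iota]\nu_J$ with $j_1\leq m$.
\item Let $p$ be odd and $n=2a+1$. The first factor gives the $\iota\nu_I$ with $i_1\leq a-1$. The second gives the $\iota\lambda_a\nu_J$ with $j_1\leq pa-1$. The third gives the $\iota\mu_a\nu_J$ with $j_1\leq pa$.
\end{itemize}
In each case, every basis element of $\pi_*\fg(S^m)$ occurs exactly once.
\end{proof}

\begin{Thm}\label{Thm:Main}
Let $X$ be a Calabi--Yau variety of dimension $n\geq2$ and height $h\geq h_p(n)$, possibly infinite. Then $\piU_i(X)\cong W[F]^{\,r(n,i)}$ for all $i>n$.
\end{Thm}
\begin{proof}
By Theorems \ref{Thm:MR} and \ref{Thm:Infinite}, it suffices to show that $\pi_i\bS^n_E\cong\pi_i\bS^n_\infty$ for $i>n$. We use induction on $n$, noting that $h_p(n)$ is nondecreasing. For $n=1$ both groups are trivial, since $\bS^1_E=B\Gamma$.

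For $n\geq2$, apply Theorem \ref{Thm:Split} to $E$ and to $\widehat{\G}_a$. It writes $\pi_i\bS^n_E$ as the product of a group independent of $E$ with either $\pi_{i-1}\bS^{n-1}_E$ or $\pi_{i-2}\bS^{n-2}_E$. The induction hypothesis applies to the latter groups.
\end{proof}

\subsection*{Sharpness in characteristic two}
We need two more facts about the lambda algebra for $p=2$ \cite{Six}. First, $\iota\lambda_0=\iota^{[2]}$. Second, $\lambda_0\lambda_1=0$, and for $a\geq2$ we have
\[
\lambda_0\lambda_a=\sum_{0\leq2u\leq a-2}\binom{a-2-u}{u}\lambda_{a-1-u}\lambda_{1+u}.
\]
Induction on $a\geq1$ gives
\begin{equation}\label{Eq:Adem}
\lambda_0^a\lambda_a=0,\qquad\lambda_0^{a-1}\lambda_a=\lambda_1^a .
\end{equation}

\begin{Prop}\label{Prop:Sharp}
Let $p=2$ and $2\leq h<n$. Then $\pi_{n+h}\bS^n_E$ is not isomorphic to $W[F]^{\,r(n,n+h)}$.
\end{Prop}
\begin{proof}
Here $c=m+h$, and the group in question is $\pi_cC_E$. Put $r\coloneqq r(n,n+h)$, and suppose that $\pi_cC_E\cong W[F]^r$. We will show that Frobenius is nonzero on this group, which is a contradiction.

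By Lemma \ref{Lem:Free}, the map $\pi_*\fc_L\to\pi_*\fc_2$ is injective with free cokernel. By \eqref{Eq:Rank}, the module $\pi_c\fc_L$ has rank one, generated by $\iota\lambda_1^h$ in weight $2^h$. So $\pi_cQ\cong W[F]^{r-1}$, and Lemma \ref{Lem:Quotient} gives an exact sequence
\[
\pi_cN_E\to W[F]^r\to W[F]^{r-1}\to0 .
\]
The Cartier dual of the image of $\pi_cN_E$ is thus a formal Lie group of dimension one. It is a closed subgroup of the dual of $\pi_cN_E$, whose tangent space is
\[
\Hom(\pi_cN_E,\G_a)=H^c(|N_E|,\OO).
\]
The associated graded of this space is a subquotient of $H^c(|N_\infty|,\OO)=k$. Hence the closed subgroup is everything, and $\pi_cN_E\to\pi_cC_E$ is injective. Moreover, there is a normalized $c$-cocycle $\gamma$ on $N_E$, of filtration $2^h$, whose leading term pairs nontrivially with $\iota\lambda_1^h$.

The group $G_E$ is defined over $\F_2$, and its Frobenius $\varphi$ is the Verschiebung of the Hopf algebra $A_E$. By \eqref{Eq:Honda}, this is the algebra map $t_a\mapsto t_a^{2^{h-1}}$. In particular, $\varphi$ carries $C_E$ into $N_E$. On $\fg$, the same formula is the $(h-1)$-fold iterate of the map classified by $\iota\lambda_0$.

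Since $h\leq m$, the class $\iota\lambda_h$ exists. Represent it by an element $x\in\fc_2$ of weight two with vanishing faces. Then $1+\varepsilon x$ is a cycle of $Q$ over $k[\varepsilon]/\varepsilon^2$. Over a faithfully flat extension $R$ of this ring, its class lifts to a cycle $z$ of $C_E$. We have $z\equiv1+y$ modulo $I^3$, where $y$ has weight two and is homologous to $\varepsilon x$. Hence
\[
\varphi(z)\equiv1+\varphi(y)\pmod{I^{2^h+1}},
\]
and by \eqref{Eq:Adem} the cycle $\varphi(y)$ represents $\varepsilon\,\iota\lambda_0^{h-1}\lambda_h=\varepsilon\,\iota\lambda_1^h$. It follows that $\gamma(\varphi(z))$ is a nonzero scalar multiple of $\varepsilon$. So $\varphi(z)$ is nontrivial in $(\pi_cN_E)(R)$, and therefore in $(\pi_cC_E)(R)$.
\end{proof}

\section{Examples}\label{Sec:Examples}
\subsection*{K3 surfaces}
\begin{Exm}
Let $X$ be a non-ordinary K3 surface. Then $\piU_i(X)\cong W[F]^{\,r(2,i)}$ for all $i\geq3$. The first exponents are as follows.
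\[
\begin{array}{c|cccccccc}
i&3&4&5&6&7&8&9&10\\\hline
p=2&1&1&2&3&5&9&16&28\\
p=3&1&0&0&1&1&0&1&2
\end{array}
\]
Thus $\piU_2(X)$ determines the height, while the higher groups only detect whether $X$ is ordinary.
\end{Exm}

\subsection*{Higher dimensions}
\begin{Exm}
The exponents $r(n,i)$ grow at least exponentially in $i$. For $p=2$, every word in $\lambda_1,\lambda_2$ is admissible. For odd $p$, so is every word in $\lambda_1,\mu_1$, and these letters have coprime degrees. Under the hypothesis of Theorem \ref{Thm:Main}, the group scheme $\piU_i(X)$ is therefore infinite for all large $i$. For an ordinary variety it is finite for all $i\geq2n$, by Serre's finiteness theorem.
\end{Exm}

\begin{Exm}
Let $p=2$ and $h\geq n+1$. By Theorem \ref{Thm:Split}, the stack $\bS^n_E$ is a retract of $\Omega\bS^{n+1}_E$, and so it has a unital multiplication. Hence the unipotent homotopy type of a Calabi--Yau $n$-fold of height greater than $n$ in characteristic two is an $H$-space. For topological spheres this happens only in dimensions $1$, $3$ and $7$, by Adams' theorem \cite{Adams}.
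\end{Exm}

\end{document}
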